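\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\divv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E_0}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\one}{\mathbf 1}

\title{A short proof of global well-posedness for compressible non-isothermal nematic liquid crystal flows with vacuum at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Liu and Zhong that three-dimensional compressible non-isothermal nematic liquid crystal flows with far field vacuum and small initial energy have unique global strong solutions. The velocity, the temperature and the gradient of the director are treated as one unknown, for which two energy inequalities suffice. No effective viscous flux, commutator estimate, logarithmic inequality or Serrin-type criterion is used. The same argument bounds the density gradient uniformly in time and gives faster decay rates.
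\end{abstract}

\section{Introduction and main results}

A compressible, heat-conducting nematic liquid crystal filling $\R^3$ is described by the simplified Ericksen-Leslie system (see \cite{DL19} for the general model)
\begin{equation}\label{sys}
\begin{cases}
\rho_t+\divv(\rho u)=0,\\
\rho u_t+\rho u\cdot\nabla u-Lu+R\nabla(\rho\theta)=-\nabla d\cdot\Delta d,\\
c_v\rho(\theta_t+u\cdot\nabla\theta)+R\rho\theta\divv u-\kappa\Delta\theta=Q(\nabla u)+|\Delta d+|\nabla d|^2d|^2,\\
d_t+u\cdot\nabla d=\Delta d+|\nabla d|^2d,\qquad |d|=1,
\end{cases}
\end{equation}
for the density $\rho$, velocity $u$, temperature $\theta$ and director $d$. Here
\[
Lu=\mu\Delta u+(\mu+\lambda)\nabla\divv u,\qquad
Q(\nabla u)=\lambda(\divv u)^2+\frac\mu2|\nabla u+(\nabla u)^{tr}|^2 .
\]
The constants $R,c_v,\kappa,\mu$ are positive and $2\mu+3\lambda\ge0$, so that $Q\ge0$ and $\mu+\lambda>0$. Given a unit vector $\one$, we prescribe
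\begin{equation}\label{ic}
(\rho,u,\theta,d)|_{t=0}=(\rho_0,u_0,\theta_0,d_0),\qquad
(\rho,u,\theta,d)\to(0,0,0,\one)\ \text{ as }|x|\to\infty .
\end{equation}

For constant $d$, \eqref{sys} is the full compressible Navier-Stokes system. Its local theory with vacuum is due to Cho and Kim \cite{CK06}. Global strong solutions with far field vacuum were found by Wen and Zhu \cite{WZ17} for small mass, by Liang \cite{L21} for small energy, and by Li \cite{Li20} and Wen \cite{W25} under scaling invariant conditions. For \eqref{sys} itself, Fan-Li-Nakamura \cite{FLN18} constructed local strong solutions with vacuum, and Guo-Xi-Xie \cite{GXX17} treated perturbations of a state of positive density. Liu and Zhong solved \eqref{sys}--\eqref{ic} globally, first for small $\|\rho_0\|_{L^\infty}+\|\nabla d_0\|_{L^3}$ \cite{LZ21} and then for small energy \cite{LZ}. Scaling invariant conditions were later given by Li and Tao \cite{LT23} when $2\mu>\lambda$, and by Xu and Zhong \cite{XZ25} in general.

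The proofs in \cite{LZ,LT23,XZ25} have two stages. The first bounds $\rho$ from above without using $\nabla\rho$. It requires the effective viscous flux, an energy estimate for $\nabla u$, and a nonlocal reformulation of the momentum equation as in Desjardins \cite{D97}. The second stage recovers the higher regularity. In \cite{LZ} this is done with estimates for material derivatives and a Beale-Kato-Majda type inequality, and in \cite{XZ25} with a Serrin-type blow-up criterion. The aim of this paper is to prove the small energy theorem of \cite{LZ} in one stage, from local existence and the Sobolev and Calder\'on-Zygmund inequalities alone.

We fix some notation. Function spaces and integrals are over $\R^3$, the norm of an intersection is the sum of the norms, and $\dot v=v_t+u\cdot\nabla v$. We put
\[
D^{2,r}=\{v\in L^1_{loc}:\nabla^2v\in L^r\},\qquad D^2=D^{2,2},\qquad D_0^1=\{v\in L^6:\nabla v\in L^2\}.
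\]
The norm of $D_0^1$ is $\|\nabla v\|_{L^2}$. Its dual is $D^{-1}$, with pairing $\langle\cdot,\cdot\rangle$. A \emph{strong solution} on $[0,T]$ satisfies \eqref{sys} almost everywhere and
\begin{equation}\label{class}
\begin{cases}
\rho\in C([0,T];H^1\cap W^{1,q}),\quad \rho_t\in C([0,T];L^2\cap L^q),\\
(u,\theta)\in C([0,T];D_0^1\cap D^2)\cap L^2(0,T;D^{2,q}),\\
(u_t,\theta_t)\in L^2(0,T;D_0^1),\quad (\sqrt\rho u_t,\sqrt\rho\theta_t)\in L^\infty(0,T;L^2),\\
\nabla d\in C([0,T];H^2)\cap L^2(0,T;H^3),\quad d_t\in C([0,T];H^1)\cap L^2(0,T;H^2).
\end{cases}
\end{equation}
It is \emph{global} if this holds for every $T<\infty$.

\begin{theorem}\label{thm1}
Let $q\in(3,6)$ and $M>0$. Suppose that $\rho_0\ge0$, $\theta_0\ge0$, $|d_0|=1$, $(u_0,\theta_0,d_0-\one)\in D_0^1$, that the compatibility conditions
\begin{align}
Lu_0-R\nabla(\rho_0\theta_0)-\nabla d_0\cdot\Delta d_0&=\sqrt{\rho_0}\,g_1,\label{c1}\\
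\kappa\Delta\theta_0+Q(\nabla u_0)+|\Delta d_0+|\nabla d_0|^2d_0|^2&=\sqrt{\rho_0}\,g_2\label{c2}
\end{align}
hold, and that
\begin{equation}\label{M}
\|\rho_0\|_{L^1\cap H^1\cap W^{1,q}}+\|(\nabla u_0,\nabla\theta_0)\|_{H^1}+\|\nabla d_0\|_{H^2}+\|(g_1,g_2)\|_{L^2}\le M .
\end{equation}
There is $\varepsilon_0=\varepsilon_0(\mu,\lambda,c_v,R,\kappa,q,M)>0$ with the following property. If
\[
\E\triangleq\int\Big(\frac12\rho_0|u_0|^2+c_v\rho_0\theta_0+\frac12|\nabla d_0|^2\Big)dx\le\varepsilon_0,
\]
then \eqref{sys}--\eqref{ic} has a unique global strong solution. Besides \eqref{class}, it satisfies $\rho,\theta\ge0$ and
\begin{equation}\label{glob}
\begin{cases}
\rho\in C([0,\infty);L^1)\cap L^\infty(0,\infty;L^1\cap L^\infty\cap H^1\cap W^{1,q}),\\
\nabla d\in L^\infty(0,\infty;H^2),\qquad (\nabla^2d,\,d_t)\in L^2(0,\infty;H^2).
\end{cases}
\end{equation}
Finally, $\nabla d\in L^2(0,\infty;H^3)$ if and only if $d_0-\one\in L^2$.
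\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{LZ}. There $\varepsilon_0$ depends on the initial data, in particular through the bounds for the local solution. Here the dependence is made explicit by $M$, which may be arbitrarily large and also controls $\sup\rho_0$. The condition $(u_0,\theta_0,d_0-\one)\in D_0^1$ is the far field condition at $t=0$. The criteria of \cite{LT23,XZ25} involve neither the mass nor the higher norms in \eqref{M}, and we do not reprove them.
\end{remark}

\begin{remark}
One item in the statement of \cite{LZ} needs a correction: $\nabla d\in L^2(0,\infty;H^3)$ is listed there without the condition $d_0-\one\in L^2$. By Theorem \ref{thm1} this condition is necessary, and it does not follow from the other hypotheses. Indeed, let $\one=(0,0,1)$, $\phi=(1+|x|^2)^{-1/2}$, $0<s\le1$, and
\[
\rho_0=\phi^4,\qquad u_0=0,\qquad\theta_0=0,\qquad d_0=(\sin s\phi,\,0,\,\cos s\phi).
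\]
As $\Delta\phi=-3\phi^5$, \eqref{c1}--\eqref{M} hold with $g_1=3s^2\phi^3\nabla\phi$, $g_2=9s^2\phi^8$ and $M$ independent of $s$. Also $\E=O(s^2)$, but $d_0-\one\notin L^2$. Only the norm of $\nabla d$ in $L^2(0,\infty;L^2)$ is affected. Every other assertion of \cite[Theorem 1.1]{LZ} is contained in \eqref{class} and \eqref{glob}.
\end{remark}

Let us describe the proof. The vector $U=(u,\theta,\nabla d)$ solves a system $\B U_t+\A U=f+\divv G$, where $\B\ge0$ is diagonal, $\A$ is coercive, and the right side is at least quadratic in $U$. Let $X_0,X_1,X_2,X_3$ be the $L^2$ norms of $\B^{1/2}U$, $\nabla U$, $\B^{1/2}U_t$, $\nabla U_t$. We show that they obey the same inequalities as for the heat equation:
\[
(X_0^2)'+c_0X_1^2\le0,\qquad (X_2^2)'+c_0X_3^2\le0,\qquad X_1^2\le CX_0X_2,\qquad X_2^2\le CX_1X_3 .
\]
Two consequences replace both stages of the earlier proofs. First, $X_0$ stays small and $X_2$ stays bounded, so $X_1$ is small without any energy estimate of its own. Second, $X_3\le-CX_0^{1/2}(X_2^{1/2})'$, so $X_3$ is small in $L^1(0,\infty)$. Hence $\nabla^2u$ is small in $L^1(0,\infty;L^2\cap L^q)$, and the transport equation controls $\rho$ and $\nabla\rho$ together.

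Several ingredients are borrowed. The weighted sum of the $L^2$ estimates for $u$ and $\theta$ is used in \cite{LZ}, following \cite{L21}. The dissipation that comes from finite mass is also exploited in \cite{LXZ22}. Differentiating in time and then using elliptic regularity is the scheme of the local theory \cite{CK06}. Closing a bootstrap through the time integral of $\|\nabla u\|_{L^\infty}$ is familiar for inhomogeneous incompressible fluids, see for example \cite{HLL21}. Differentiating a fractional power of a Lyapunov function to bound the length of an orbit is the device of {\L}ojasiewicz \cite{Lo63}.

The four inequalities above also give decay, by the argument of Nash \cite{N58}.

\begin{theorem}\label{thm2}
There is $C=C(\mu,\lambda,c_v,R,\kappa,q,M)$ such that the solution in Theorem \ref{thm1} satisfies, for almost every $t>0$,
\begin{align*}
\|(\sqrt\rho u,\nabla u,\nabla^2d)\|_{L^2}&\le C(1+t)^{-1/2},\\
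\|(\sqrt\rho\theta,\nabla\theta,\sqrt\rho\dot u,\sqrt\rho\dot\theta,\nabla d_t,\nabla^2u,\nabla^2\theta,\nabla^3d)\|_{L^2}&\le C(1+t)^{-1}.
\end{align*}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.2]{LZ}, where the rates are $t^{-1/4}$ and $t^{-1/2}$. The decay of $\nabla^2u$ and the uniform bound for $\nabla\rho$ in \eqref{glob} were left open in \cite[Remark 1.4]{LZ}.
\end{remark}

Section 2 contains standard tools and Section 3 the a priori estimates. Theorems \ref{thm1} and \ref{thm2} are proved in Sections 4 and 5.

\section{Preliminaries}

The only result on \eqref{sys} that we quote is local well-posedness. It comes from the theory in \cite{CK06,FLN18}, and we use it as stated in \cite[Lemma 2.1]{LT23}. (The restriction $2\mu>\lambda$ in \cite{LT23} concerns only the global estimates of that paper.)

\begin{lemma}\label{local}
Let $q\in(3,6)$. Suppose that $\rho_0,\theta_0\ge0$, $|d_0|=1$, that \eqref{c1}--\eqref{c2} hold, and that
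\[
\|\rho_0\|_{H^1\cap W^{1,q}}+\|(u_0,\theta_0)\|_{D_0^1\cap D^2}+\|\nabla d_0\|_{H^2}+\|(\sqrt{\rho_0}\theta_0,g_1,g_2)\|_{L^2}\le N .
\]
Then \eqref{sys} has a unique strong solution with these data on $[0,T_0]$, where $T_0>0$ depends only on $\mu,\lambda,c_v,R,\kappa,q$ and $N$.
\end{lemma}

The following Sobolev and Calder\'on-Zygmund inequalities (see \cite{S70}) will be used without comment. For $v\in D_0^1$ and $r\in\{2,q\}$,
\begin{gather*}
\|v\|_{L^6}\le C\|\nabla v\|_{L^2},\qquad \|v\|_{L^3}^2\le C\|v\|_{L^2}\|\nabla v\|_{L^2},\qquad
\|v\|_{L^\infty}\le C\|\nabla v\|_{L^2\cap L^q}\le C\|\nabla v\|_{H^1},\\
\|\nabla^2v\|_{L^r}\le C\|Lv\|_{L^r},\qquad \|\nabla^2v\|_{L^2}=\|\Delta v\|_{L^2}.
\end{gather*}
By duality, $\|f+\divv G\|_{D^{-1}}\le C\|f\|_{L^{6/5}}+\|G\|_{L^2}$ and $\|\nabla v\|_{L^2}\le C\|\Delta v\|_{L^{6/5}}$.

The density is controlled by the quantity
\[
\Lambda(t)\triangleq\int_0^t\|\nabla^2u\|_{L^2\cap L^q}\,ds .
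\]

\begin{lemma}\label{transport}
A strong solution with data as in Theorem \ref{thm1} satisfies $\rho,\theta\ge0$ and
\[
\|\rho(t)\|_{L^1}=\|\rho_0\|_{L^1},\qquad \|\rho(t)\|_{L^\infty}+\|\nabla\rho(t)\|_{L^2\cap L^q}\le CMe^{C\Lambda(t)},\qquad C=C(q).
\]
\end{lemma}

\begin{proof}
Since $\int_0^t\|\nabla u\|_{L^\infty}ds\le C\Lambda(t)$, the flow $\Phi_t$ of $u$ and its inverse have Lipschitz constants at most $e^{C\Lambda(t)}$. Moreover
\[
\rho(\Phi_t(x),t)=\frac{\rho_0(x)}{\det\nabla\Phi_t(x)}=\rho_0(x)\exp\Big(-\int_0^t\divv u(\Phi_s(x),s)\,ds\Big).
\]
This formula and its gradient give the claims on $\rho$. Let $\theta_-=\max\{-\theta,0\}$. The right side of $\eqref{sys}_3$ is nonnegative, so testing with $-\theta_-$ gives
\[
\frac{c_v}2\frac d{dt}\int\rho\theta_-^2\,dx+\kappa\|\nabla\theta_-\|_{L^2}^2\le R\|\divv u\|_{L^\infty}\int\rho\theta_-^2\,dx .
\]
By Gronwall's inequality $\nabla\theta_-=0$, and hence $\theta_-=0$.
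\end{proof}

The last lemma is the usual energy identity with a degenerate weight. It justifies the estimate for time derivatives within the class \eqref{class}.

\begin{lemma}\label{identity}
Let $m\ge0$ be bounded on $\R^3\times[0,T]$, with $m_t\in C([0,T];L^{3/2})$. Suppose that $V\in L^2(0,T;D_0^1)$, $\sqrt mV\in L^\infty(0,T;L^2)$, $Z\triangleq mV\in H^1(0,T;D^{-1})$, and $Z(0)=\sqrt{m(0)}\,g$ with $g\in L^2$. Then $y=\|\sqrt mV\|_{L^2}^2$ has an absolutely continuous representative, and
\[
y'=2\langle Z_t,V\rangle-\int m_tV^2dx,\qquad y(0)\le\|g\|_{L^2}^2 .
\]
\end{lemma}

\begin{proof}
For $s,t$ outside a null set,
\[
y(t)-y(s)=\langle Z(t)-Z(s),V(t)+V(s)\rangle-\int(m(t)-m(s))V(t)V(s)\,dx .
\]
Put $t=s+\tau$, divide by $\tau$ and let $\tau\to0$. The right side converges in $L^1_{loc}(0,T)$ to the stated expression for $y'$, which lies in $L^1(0,T)$.

Next, $\|Z(t)-Z(0)\|_{D^{-1}}\le Ct^{1/2}$ and $\|m(t)-m(0)\|_{L^{3/2}}\le Ct$. So for almost every $t$,
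\[
y(t)=\langle Z(t)-Z(0),V\rangle+\int g\sqrt{m(0)}\,V\,dx
\le Ct^{1/2}\|\nabla V\|_{L^2}+\frac12\|g\|_{L^2}^2+\frac12y(t)+Ct\|\nabla V\|_{L^2}^2 .
\]
As $\|\nabla V\|_{L^2}^2$ is integrable, $t\|\nabla V(t)\|_{L^2}^2\to0$ along a sequence of such times tending to $0$. This gives the bound for $y(0)$.
\end{proof}

\section{A priori estimates}

Throughout this section $(\rho,u,\theta,d)$ is a strong solution on $[0,T]$ with data as in Theorem \ref{thm1} and $\E\le1$. From now on the positive constants $C,C_1,c,c_0$ depend only on $\mu,\lambda,c_v,R,\kappa,q$ and $M$.

As long as $\Lambda(t)\le1$, Lemma \ref{transport} and $\rho_t=-u\cdot\nabla\rho-\rho\divv u$ give
\begin{equation}\label{rho}
\|\rho\|_{L^1\cap L^\infty}+\|\nabla\rho\|_{L^2\cap L^q}\le C,\qquad
\|\rho_t\|_{L^{3/2}\cap L^2}\le C\|\nabla u\|_{L^2}.
\end{equation}
In particular $R\|\rho\vartheta\|_{L^2}\le R\|\rho\|_{L^3}\|\vartheta\|_{L^6}\le C_1\|\nabla\vartheta\|_{L^2}$ for all $\vartheta\in D_0^1$. We fix $K\triangleq C_1^2/(\mu\kappa)$.

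Let $w=\nabla d$, $w\odot w=(\partial_id\cdot\partial_jd)_{i,j}$ and $U=(u,\theta,w)$. Since $|d|=1$,
\begin{equation}\label{sphere}
|w|^2=-d\cdot\Delta d\le C|\nabla w|,\qquad |\Delta d+|w|^2d|^2=|\divv w|^2-|w|^4 .
\end{equation}
Thus $\eqref{sys}_2$, $K$ times $\eqref{sys}_3$, and the gradient of $\eqref{sys}_4$ form the system
\begin{equation}\label{U}
\B U_t+\A U=f+\divv G,
\end{equation}
where, for $V=(v,\vartheta,z)$,
\begin{align*}
\B V&=(\rho v,\ Kc_v\rho\vartheta,\ z),\qquad
\A V=\big(-Lv+R\nabla(\rho\vartheta),\ -K\kappa\Delta\vartheta,\ -\Delta z\big),\\
f&=\big(-\rho u\cdot\nabla u,\ K[Q(\nabla u)+|\divv w|^2-|w|^4-c_v\rho u\cdot\nabla\theta-R\rho\theta\divv u],\ 0\big),\\
\divv G&=\big(\divv(\tfrac12|w|^2\mathbb I_3-w\odot w),\ 0,\ \nabla(|w|^2d-u\cdot w)\big).
\end{align*}
The nonzero entries of $G$ are those of $\frac12|w|^2\mathbb I_3-w\odot w$ and of $|w|^2d-u\cdot w$. By \eqref{sphere},
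\begin{equation}\label{pt}
|f|\le C(\rho|U|+|\nabla U|)|\nabla U|,\qquad |G|\le C|w||U|,\qquad |\nabla G|\le C|U||\nabla U| .
\end{equation}
Our choice of $K$ gives $R|\int\rho\vartheta\divv v\,dx|\le\frac\mu2\|\nabla v\|_{L^2}^2+\frac{K\kappa}2\|\nabla\vartheta\|_{L^2}^2$. Together with \eqref{rho}, this shows that for $\Lambda(t)\le1$ and $V\in D_0^1$,
\begin{equation}\label{lin}
\begin{gathered}
\langle\A V,V\rangle\ge c_0\|\nabla V\|_{L^2}^2,\qquad \|\A V\|_{D^{-1}}\le C\|\nabla V\|_{L^2},\\
\Big|\int\B_tV\cdot V\,dx\Big|\le C\|\nabla u\|_{L^2}\|\nabla V\|_{L^2}^2 .
\end{gathered}
\end{equation}

Define
\begin{gather*}
X_0\triangleq\|\B^{1/2}U\|_{L^2},\quad X_1\triangleq\|\nabla U\|_{L^2},\quad X_2\triangleq\|\B^{1/2}U_t\|_{L^2},\quad X_3\triangleq\|\nabla U_t\|_{L^2},\\
S(t)\triangleq X_0(t)+\|\nabla U(t)\|_{L^2\cap L^3}+\Lambda(t).
\end{gather*}
By \eqref{class} and the mass equation, $\rho\in C^1([0,T];L^{3/2})$. Hence $X_0^2$ is absolutely continuous and $S$ is continuous.

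\begin{proposition}\label{prop}
There are $\delta,\varepsilon_0\in(0,1]$, depending only on $\mu,\lambda,c_v,R,\kappa,q$ and $M$, such that the following holds when $\E\le\varepsilon_0$. We have $S(0)\le\delta/2$, and if
\begin{equation}\label{boot}
S\le\delta\quad\text{on }[0,T],
\end{equation}
then $S\le\delta/2$ on $[0,T]$.
\end{proposition}

The proof follows Lemmas \ref{l1}--\ref{l4}. In these lemmas the constants do not depend on $\delta$, and inequalities involving time derivatives hold for almost every $t$.

\begin{lemma}\label{l1}
We have $X_0(0)\le C\E^{1/2}$ and $S(0)\le C\E^{1/8}$.
\end{lemma}

\begin{proof}
By \eqref{M}, $\rho_0$, $u_0$ and $\theta_0$ are bounded by $C$. So $\int\rho_0\theta_0^2\,dx\le C\int\rho_0\theta_0\,dx$, and the first claim follows. We interpolate for $d_0$, test \eqref{c1} with $u_0$, and test \eqref{c2} with $\theta_0$. This gives, in turn,
\begin{align*}
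\|\nabla^2d_0\|_{L^2}^2&\le\|\nabla d_0\|_{L^2}\|\nabla^3d_0\|_{L^2}\le CX_0(0),\\
\mu\|\nabla u_0\|_{L^2}^2&\le\|g_1\|_{L^2}\|\sqrt{\rho_0}u_0\|_{L^2}+R\|\rho_0\theta_0\|_{L^2}\|\nabla u_0\|_{L^2}\\
&\quad+\|u_0\|_{L^\infty}\|\nabla d_0\|_{L^2}\|\Delta d_0\|_{L^2}\le CX_0(0),\\
\kappa\|\nabla\theta_0\|_{L^2}^2&\le\|g_2\|_{L^2}\|\sqrt{\rho_0}\theta_0\|_{L^2}+C\|\theta_0\|_{L^\infty}\big(\|\nabla u_0\|_{L^2}^2+\|\nabla^2d_0\|_{L^2}^2\big)\le CX_0(0).
\end{align*}
Thus $X_1(0)\le C\E^{1/4}$ and $\|\nabla U(0)\|_{L^3}\le CX_1(0)^{1/2}\le C\E^{1/8}$.
\end{proof}

\begin{lemma}\label{l2}
If \eqref{boot} holds with $\delta$ small enough, then
\begin{gather}
(X_0^2)'+c_0X_1^2\le0,\label{en0}\\
X_1^2\le CX_0X_2,\qquad X_2^2\le CX_1X_3,\label{int1}\\
X_1X_2\le CX_0X_3,\qquad X_2^3\le CX_0X_3^2.\label{int2}
\end{gather}
\end{lemma}

\begin{proof}
We have $\|\rho U\|_{L^3}\le\|\rho\|_{L^6}\|U\|_{L^6}\le CX_1$ and $\|w\|_{L^3}^2\le CX_0X_1$. Hence
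\begin{equation}\label{small}
\big\|\rho|U|+|\nabla U|\big\|_{L^3}\le C\|\nabla U\|_{L^2\cap L^3}\le C\delta,\qquad \|w\|_{L^3}\le C\delta .
\end{equation}
By \eqref{pt} and H\"older's inequality, $\|f\|_{L^{6/5}}+\|G\|_{L^2}\le C\delta X_1$. Testing \eqref{U} with $U$ and with $U_t$, and using \eqref{lin}, we obtain
\[
(c_0-C\delta)X_1^2\le-\int\B U_t\cdot U\,dx\le X_0X_2,\qquad
X_2^2=\langle f+\divv G-\A U,U_t\rangle\le CX_1X_3 .
\]
This proves \eqref{int1}. It also proves \eqref{en0}, because
\[
(X_0^2)'=2\int\B U_t\cdot U\,dx+\int\B_tU\cdot U\,dx\le-(2c_0-C\delta)X_1^2 .
\]
Finally, \eqref{int1} gives $(X_1X_2)^2\le CX_0X_3\,X_1X_2$ and $X_2^4\le CX_0X_2X_3^2$, which is \eqref{int2}.
\end{proof}

\begin{lemma}\label{l3}
If \eqref{boot} holds with $\delta$ small enough, then
\begin{gather}
\|\nabla^2U\|_{L^2}+\|\nabla\theta\|_{H^1}\le CX_2,\label{ell1}\\
\|\nabla^2u\|_{L^2\cap L^q}\le C(X_3+X_1^2).\label{ell2}
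\end{gather}
\end{lemma}

\begin{proof}
1. Let $J=\|f\|_{L^{6/5}\cap L^2}+\|\nabla G\|_{L^2}$. By \eqref{pt} and \eqref{small},
\[
J\le C\|\nabla U\|_{L^2\cap L^3}\big(X_1+\|U\|_{L^6}+\|\nabla U\|_{L^6}\big)
\le C\|\nabla U\|_{L^2\cap L^3}\big(X_1+\|\nabla^2U\|_{L^2}\big).
\]
The factor $\|\nabla U\|_{L^2\cap L^3}$ is at most $\delta$, and also at most $C(X_1+\|\nabla^2U\|_{L^2})$. Since $X_1\le\delta$, we get
\begin{equation}\label{J}
J\le C\big(X_1^2+\delta\|\nabla^2U\|_{L^2}\big),\qquad J\le C\|\nabla U\|_{H^1}^2 .
\end{equation}
By \eqref{rho} and the temperature component of \eqref{U},
\begin{equation}\label{theta}
\|\nabla(\rho\theta)\|_{L^2\cap L^q}\le C\|\nabla\theta\|_{H^1}\le C\|\Delta\theta\|_{L^{6/5}\cap L^2}\le C\big(\|\sqrt\rho\theta_t\|_{L^2}+J\big).
\end{equation}
The $L^2$ estimates for $L$ and $\Delta$, applied to the other two components, now give
\[
\|\nabla^2U\|_{L^2}+\|\nabla\theta\|_{H^1}\le C(X_2+J)\le C\big(X_2+X_1^2+\delta\|\nabla^2U\|_{L^2}\big).
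\]
We absorb the last term and use $X_1^2\le CX_2$, from \eqref{int1}, to obtain \eqref{ell1}.

2. By \eqref{rho}, $\|\rho u_t\|_{L^2\cap L^q}+\|\sqrt\rho\theta_t\|_{L^2}\le C\|U_t\|_{L^6}\le CX_3$. So $\eqref{sys}_2$, \eqref{theta} and \eqref{J} yield
\begin{align*}
\|\nabla^2u\|_{L^2\cap L^q}&\le C\big(\|\rho u_t\|_{L^2\cap L^q}+\|\nabla(\rho\theta)\|_{L^2\cap L^q}+\|U\|_{L^\infty}\|\nabla U\|_{L^2\cap L^q}\big)\\
&\le C\big(X_3+\|\nabla U\|_{H^1}^2\big).
\end{align*}
This implies \eqref{ell2}, since $X_1\le1$ and, by \eqref{ell1} and \eqref{int1},
\begin{equation}\label{H1}
\|\nabla U\|_{H^1}^2\le C(X_1^2+X_2^2)\le C(X_1^2+X_1X_3).
\end{equation}
The lemma is proved.
\end{proof}

\begin{lemma}\label{l4}
If \eqref{boot} holds with $\delta$ small enough, then $X_2^2$ has an absolutely continuous representative, and
\begin{equation}\label{en2}
(X_2^2)'+c_0X_3^2\le0,\qquad X_2(0)\le C .
\end{equation}
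\end{lemma}

\begin{proof}
1. Differentiating \eqref{U} in time, in the sense of distributions, gives
\[
(\B U_t)_t+\A U_t=H\triangleq f_t+\divv G_t-\big(R\nabla(\rho_t\theta),0,0\big).
\]
By the product rule and \eqref{sphere},
\begin{align*}
|f_t|&\le C|\rho_t||U||\nabla U|+C(\rho+|w|)|U_t||\nabla U|+C(\rho|U|+|\nabla U|)|\nabla U_t|,\\
|G_t|&\le C|w||U_t|+C|u||w_t|+C|w|^2|d_t| .
\end{align*}
Note that $\|d_t\|_{L^6}\le C\|w_t\|_{L^2}\le CX_2$ and $\|w_t\|_{L^3}\le C(X_2+X_3)$. Using \eqref{rho}, \eqref{small}, \eqref{ell1} and $X_1\le\delta\le1$, we find
\begin{align*}
\|f_t\|_{L^{6/5}}&\le C\|\rho_t\|_{L^2}\|U\|_{L^6}\|\nabla U\|_{L^6}+C\|\rho+|w|\|_{L^6}\|U_t\|_{L^6}X_1+C\delta X_3\le C(X_1X_2+\delta X_3),\\
\|G_t\|_{L^2}&\le C\|w\|_{L^3}\|U_t\|_{L^6}+C\|u\|_{L^6}\|w_t\|_{L^3}+C\|w\|_{L^6}^2\|d_t\|_{L^6}\le C(X_1X_2+\delta X_3),\\
\|\rho_t\theta\|_{L^2}&\le C\|\rho_t\|_{L^2}\|\nabla\theta\|_{H^1}\le CX_1X_2 .
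\end{align*}
By \eqref{int2}, $X_1X_2\le C\delta X_3$. Therefore $\|H\|_{D^{-1}}\le C\delta X_3$. In particular $\B U_t\in H^1(0,T;D^{-1})$.

2. By \eqref{class}, $\B U_t=f+\divv G-\A U$ belongs to $C([0,T];L^2)$. By \eqref{c1} and \eqref{c2}, its value at $t=0$ is $\B(0)^{1/2}g$, where
\[
g=\begin{pmatrix}
g_1-\sqrt{\rho_0}\,u_0\cdot\nabla u_0\\[2pt]
\sqrt{K/c_v}\,\big[g_2-\sqrt{\rho_0}\,(c_vu_0\cdot\nabla\theta_0+R\theta_0\divv u_0)\big]\\[2pt]
\nabla(\Delta d_0+|\nabla d_0|^2d_0-u_0\cdot\nabla d_0)
\end{pmatrix}.
\]
By \eqref{M}, $\|g\|_{L^2}\le C$. We apply Lemma \ref{identity} to each component of $U_t$, with $m$ the corresponding diagonal entry of $\B$. This gives $X_2(0)\le C$ and, by \eqref{lin},
\[
(X_2^2)'=2\langle H-\A U_t,U_t\rangle-\int\B_tU_t\cdot U_t\,dx\le-(2c_0-C\delta)X_3^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Fix $\delta\in(0,1]$ so small that Lemmas \ref{l2}--\ref{l4} apply, and assume \eqref{boot}.

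1. Integrating \eqref{en0} and \eqref{en2} and using Lemma \ref{l1}, we get
\begin{equation}\label{bounds}
\sup_{[0,T]}X_0^2+\int_0^TX_1^2\,dt\le C\E,\qquad \sup_{[0,T]}X_2^2+\int_0^TX_3^2\,dt\le C .
\end{equation}
Then \eqref{int1} and \eqref{ell1} give $X_1\le C\E^{1/4}$ and $\|\nabla U\|_{L^3}\le C(X_1X_2)^{1/2}\le C\E^{1/8}$. By continuity, these bounds for $X_1$ and $\|\nabla U\|_{L^3}$ hold at every $t\in[0,T]$.

2. By \eqref{int2} and \eqref{bounds}, $X_2^{3/2}\le C\E^{1/4}X_3$. So, as long as $X_2>0$, \eqref{en2} implies
\[
X_3\le C\E^{1/4}X_2^{-3/2}X_3^2\le-C\E^{1/4}\frac d{dt}X_2^{1/2}.
\]
If $X_2$ vanishes at some time, then $X_3=0$ almost everywhere afterwards, again by \eqref{en2}. In either case
\[
\int_0^TX_3\,dt\le C\E^{1/4}X_2(0)^{1/2}\le C\E^{1/4}.
\]
Hence $\Lambda(T)\le C\E^{1/4}$ by \eqref{ell2} and \eqref{bounds}.

Altogether $S\le C\E^{1/8}$ on $[0,T]$. By Lemma \ref{l1}, this bound holds for $S(0)$ without assuming \eqref{boot}. It remains to choose $\varepsilon_0\le1$ with $C\varepsilon_0^{1/8}\le\delta/2$.
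\end{proof}

\section{Proof of Theorem \ref{thm1}}

\textbf{Step 1. Existence and uniqueness.} Let $[0,T^*)$ be the maximal interval of existence of the strong solution given by Lemma \ref{local}. As $S$ is continuous, Proposition \ref{prop} shows that $S\le\delta/2$ on $[0,T^*)$. So all estimates of Section 3 hold on this interval. By \eqref{ell1},
\begin{equation}\label{dot}
\|(\sqrt\rho\dot u,\sqrt\rho\dot\theta,\sqrt\rho\,\theta\divv u)\|_{L^2}\le CX_2+C\|\sqrt\rho\|_{L^6}\|U\|_{L^6}\|\nabla U\|_{L^6}\le CX_2 .
\end{equation}
For almost every $t_0<T^*$, the equations say that $(\rho,u,\theta,d)(t_0)$ satisfies \eqref{c1}--\eqref{c2} with
\[
g_1=\sqrt\rho\dot u,\qquad g_2=\sqrt\rho\,(c_v\dot\theta+R\theta\divv u).
\]
By Lemma \ref{transport}, \eqref{ell1}, \eqref{bounds} and \eqref{dot}, Lemma \ref{local} applies at these times with $N$ independent of $t_0$. The solution therefore continues uniquely to $[t_0,t_0+T_0]$, with $T_0$ independent of $t_0$. This gives $T^*=\infty$ and uniqueness. The far field condition holds because $\rho(t)\in W^{1,q}$ and $(u,\theta,d-\one)(t)\in W^{1,6}$.

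\medskip\noindent
\textbf{Step 2. Proof of \eqref{glob}.} The bounds for $\rho$ are in \eqref{rho}. Since $\rho\ge0$ has constant mass and is continuous in $L^2$, it is continuous in $L^1$ by Scheff\'e's lemma. Next, $\|\nabla d\|_{H^2}+\|\nabla U\|_{H^1}\le C(X_0+X_1+X_2)\le C$. By \eqref{H1} and \eqref{bounds},
\begin{equation}\label{L2}
\int_0^\infty\big(\|\nabla U\|_{H^1}^2+X_2^2\big)dt\le C\E^{1/2},\qquad\int_0^\infty X_3^2\,dt\le C .
\end{equation}
Put $h=|w|^2d-u\cdot w$, so that $d_t-\Delta d=h$. We have $\|h\|_{L^2}\le C\|w\|_{L^3}X_1\le CX_1$, and \eqref{sphere} gives $|\nabla^2h|\le C(|U||\nabla^2U|+|\nabla U|^2)$. Hence
\[
\|d_t\|_{H^2}\le C(X_1+X_2+X_3),\qquad
\|\nabla^4d\|_{L^2}\le X_3+\|\nabla^2h\|_{L^2}\le X_3+C\|\nabla U\|_{H^1}^2 .
\]
Since $\|\nabla U\|_{H^1}$ is bounded, \eqref{L2} shows that $d_t$ and $\nabla^2d$ belong to $L^2(0,\infty;H^2)$.

\medskip\noindent
\textbf{Step 3. The last assertion.} By Step 2, we only have to decide when $w\in L^2(0,\infty;L^2)$. For $\varphi\in D_0^1$, Plancherel's theorem gives
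\begin{equation}\label{heat}
\int_0^\infty\|\nabla e^{t\Delta}\varphi\|_{L^2}^2\,dt=\frac12\|\varphi\|_{L^2}^2\in[0,\infty].
\end{equation}
Let $W(t)=\nabla e^{t\Delta}(d_0-\one)$, so that $w(t)-W(t)=\int_0^t\nabla e^{(t-s)\Delta}h(s)\,ds$. By Minkowski's inequality, \eqref{heat} and \eqref{L2}, for every $T<\infty$,
\[
\|w-W\|_{L^2(0,T;L^2)}\le\int_0^T\|h\|_{L^2}\,dt\le C\int_0^T\|U\|_{L^\infty}\|w\|_{L^2}\,dt\le C\E^{1/4}\|w\|_{L^2(0,T;L^2)} .
\]
Decrease $\varepsilon_0$ so that $C\varepsilon_0^{1/4}\le\frac12$. Then the norms of $w$ and $W$ in $L^2(0,T;L^2)$ are comparable, uniformly in $T$. By \eqref{heat}, they stay bounded as $T\to\infty$ exactly when $d_0-\one\in L^2$. \hfill$\Box$

\section{Proof of Theorem \ref{thm2}}

Since $X_0\le1$, \eqref{en2} and \eqref{int2} give $(X_2^2)'+cX_2^3\le0$. Thus $(1/X_2)'\ge c/2$ as long as $X_2>0$. With $X_2(0)\le C$ and \eqref{int1}, this yields
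\[
X_2\le C(1+t)^{-1},\qquad X_1\le C(1+t)^{-1/2}.
\]
By \eqref{rho}, $\|\sqrt\rho v\|_{L^2}\le\|\sqrt\rho\|_{L^3}\|v\|_{L^6}\le C\|\nabla v\|_{L^2}$ for $v=u,\theta$. So the first norm in Theorem \ref{thm2} is at most $CX_1$. By \eqref{ell1} and \eqref{dot}, the second is at most $CX_2$. \hfill$\Box$

\end{document}
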